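\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde p}

\title{Freezing in finite dilated time: The long time behavior of the H\'ebraud--Lequeux model and its aging exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The H\'ebraud--Lequeux model is a standard mean-field description of soft glassy materials. Its diffusion coefficient is proportional to the plastic activity $\Gamma(t)$, which can die out, and it has infinitely many steady states. Formal expansions predict that the material ages, with $\Gamma(t)$ of order $t^{-2}$. In this work we determine the long time behavior of the model at rest, for every coupling $\alpha>0$ and every initial density with positive activity. We use a timescale driven by the activity, as Dou and Zhou did for the blow-up of a neuron model. In this timescale the flow preserves a stochastic order and contracts the Kolmogorov distance. Every solution converges to a steady state, in one of three ways: exponentially fast to the fluid state; with $\Gamma(t)\sim(\pi^2n^2t)^{-1}$ at the critical coupling; or to a frozen state with a universal slope at the yield threshold, with $\Gamma(t)\sim Ct^{-2k/(2k-1)}$. Here $n$ and $k$ are positive integers. We show that $k=1$ is generic, which proves the predicted aging law, and that slower aging does occur.
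\end{abstract}

{\small\textbf{Mathematics Subject Classification:} 35Q84; 35B40; 35K65; 35B51; 76A05}

\section{Introduction}

Foams, pastes and dense emulsions deform through local plastic events. Each event disturbs the stress elsewhere and can trigger new ones. When such a material is stirred and then left at rest, this chain reaction may sustain itself, or it may slow down more and more, which is called aging. The model of H\'ebraud and Lequeux \cite{HL} is the simplest mean-field equation with this feedback, and it is a reference point in the physics of amorphous solids \cite{review}. The goal of this work is a complete description of its long time behavior at rest.

\paragraph{1.1 Model description}
The material is divided into blocks, and $p(t,\sigma)$ is the probability density of the stress $\sigma\in\R$ carried by a block. In dimensionless variables,
\begin{equation}\label{HL}
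\p_tp=\alpha\Gamma(t)\,\p_{\sigma\sigma}p-\one_{|\sigma|>1}\,p+\Gamma(t)\,\delta_{\sigma=0},\qquad
\Gamma(t)=\int_{|\sigma|>1}p(t,\sigma)\,d\sigma .
\end{equation}
A block whose stress exceeds the threshold $1$ yields at unit rate, and its stress is reset to $0$. The activity $\Gamma(t)$ is the total rate of these events. They act on the other blocks as a noise of strength $\alpha\Gamma(t)$, where $\alpha>0$ is the mechanical coupling. An imposed shear would add a drift to \eqref{HL}. We consider the material at rest, and its preparation enters through the initial density $p_0$.

Every probability density supported in $[-1,1]$ is a steady state, with $\Gamma=0$. We call these states \emph{frozen}. A steady state with $\Gamma>0$ exists if and only if $\alpha>1/2$. It is the \emph{fluid} state
\begin{equation}\label{fluid}
p_*(\sigma)=\frac1{2\alpha}\begin{cases}\sqrt{D}+1-|\sigma|,&|\sigma|\le1,\\ \sqrt{D}\,e^{-(|\sigma|-1)/\sqrt{D}},&|\sigma|>1,\end{cases}
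\qquad D+\sqrt{D}+\frac12=\alpha ,
\end{equation}
whose activity is $D/\alpha$. The questions are whether a solution converges, which steady state it selects, and how fast $\Gamma(t)$ decays if it tends to zero.

\paragraph{1.2 Literature review}
Canc\`es, Catto and Gati \cite{CCG} proved the well-posedness of the model when $\Gamma(0)>0$, studied the degenerate case $\Gamma(0)=0$, and determined the steady states. Later rigorous work concerns the coupling to a macroscopic flow \cite{CCGL}, particle approximations \cite{BJ}, and the steady flow curves at small shear rate \cite{OR}. Convergence to equilibrium was proved in \cite{BHLL} for a simplified model without diffusion.

For \eqref{HL} itself, the closest work is that of Sollich, Olivier and Bresch \cite{SOB}. From a boundary layer expansion, supported by numerics, they found that for $\alpha<1/2$ the activity decays like $t^{-2}$ and the density freezes in a state that depends on $p_0$. Parley, Fielding and Sollich \cite{PFS} extended this analysis to heavy-tailed noise, and also discuss a decay like $t^{-1}$ at the critical coupling. These arguments are formal. To our knowledge, neither the aging law nor the convergence of general solutions, even for $\alpha>1/2$, has been proved.

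Our starting point comes from another field. For the noisy leaky integrate-and-fire neuron model, Dou and Zhou \cite{DZ} divide the equation by the firing rate, up to an additive constant. In the resulting \emph{dilated timescale} the equation is uniformly parabolic and the singular regime is governed by a linear limit equation. A steady state of that equation determines a threshold for the fate of solutions. Related changes of time appear in \cite{TW,DPSZ}, and in \cite{CDRZ} two populations of pulse-coupled oscillators are compared at equal dilated times. For \eqref{HL}, the quantity $\int_0^t\Gamma$ already appears in \cite{CCG,SOB} as the accumulated variance of the noise.

\paragraph{1.3 Results and contributions}
We carry the idea of \cite{DZ} over to \eqref{HL}, where the difficulty is the vanishing of the activity and not its blow-up. We set $d\tau=\alpha\Gamma(t)\,dt$. Freezing, which takes an infinite time $t$, then becomes a singularity at a finite time $\tau^*$.

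There are three main results. First, in the timescale $\tau$ the distribution of $|\sigma|$ obeys a comparison principle and an exponential contraction, for every $\alpha$ (Theorem \ref{thm:contraction}). Second, every solution converges, and we give an exhaustive list of the possible asymptotics of $\Gamma(t)$ (Theorem \ref{thm:main}). No symmetry, smallness or moment assumption is made. Third, the law $t^{-2}$ of \cite{SOB} holds for almost every frozen solution along the rescalings of any initial density. It does not hold for all of them: for $\alpha>1/2$ both fluid and frozen solutions exist, and the solution that separates them ages more slowly (Theorem \ref{thm:selection}).

Some auxiliary devices are borrowed. The passage to a cumulative mass is familiar from radial chemotaxis models \cite{JL}. The proof of Lemma \ref{lem:growth} is a standard argument for parabolic obstacle problems \cite{CPS}. Obtaining generic behavior from a monotone family is in the spirit of \cite{FRS}.

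Section \ref{sec:2} introduces the dilated timescale and states the results. Section \ref{sec:3} proves well-posedness and contraction, and Section \ref{sec:4} studies the boundary layer at the yield threshold. The cases $\tau^*=+\infty$ and $\tau^*<+\infty$ are treated in Sections \ref{sec:5} and \ref{sec:6}. Section \ref{sec:7} proves the selection theorem, and Section \ref{sec:8} discusses what remains open.

\section{The dilated timescale and main results}\label{sec:2}

Throughout the paper $a:=1/\alpha$, and $G_\tau(\sigma):=(4\pi\tau)^{-1/2}e^{-\sigma^2/(4\tau)}$ is the heat kernel. A function is called caloric if it solves the heat equation with unit diffusion coefficient.

\subsection{The dilated timescale}

\subsubsection{Main ideas}
Divide \eqref{HL} by $\alpha\Gamma$ and write $\tp(\tau,\sigma)=p(t,\sigma)$, $m(\tau)=\Gamma(t)$. This gives
\begin{equation}\label{HLtau}
\p_\tau\tp=\p_{\sigma\sigma}\tp-\lambda(\tau)\one_{|\sigma|>1}\,\tp+a\,\delta_{\sigma=0},\qquad
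\lambda(\tau):=\frac{a}{m(\tau)},\qquad m(\tau)=\int_{|\sigma|>1}\tp\,d\sigma .
\end{equation}
The diffusion and the source no longer depend on the solution. Mass is removed at the fixed total rate $a$, and only the place of removal is unknown. This is best seen on the \emph{tail function}
\[
M(\tau,r):=\int_{|\sigma|>r}\tp(\tau,\sigma)\,d\sigma,\qquad r\ge0 .
\]
Integrating \eqref{HLtau} over $\{|\sigma|>r\}$ and noting that $m(\tau)=M(\tau,1)$, we obtain
\begin{equation}\label{tail}
\p_\tau M=\p_{rr}M-a\min\Bigl(1,\frac{M(\tau,r)}{M(\tau,1)}\Bigr),\quad r>0,\qquad M(\tau,0)=1 .
\end{equation}
The last term is bounded by $a$, however small the activity is. Moreover the right hand side is non-decreasing in the nonlocal quantity $M(\tau,1)$, which suggests a comparison principle. To use it, one has to compare two solutions at the same dilated time.

\subsubsection{Precise definitions and properties}

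\begin{assumption}\label{as}
The initial datum $p_0$ is a probability density on $\R$ with $\int_{|\sigma|>1}p_0\,d\sigma>0$.
\end{assumption}

\begin{definition}
A solution of \eqref{HL} is a non-negative $p\in C([0,\infty);L^1(\R))$ with $p(0)=p_0$ that satisfies \eqref{HL} in the sense of distributions. A solution of \eqref{HLtau} on $[0,\bar\tau)$ is a function $\tp\in C([0,\bar\tau);L^1(\R))$ with $m>0$ and
\begin{equation}\label{duhamel}
\tp(\tau)=G_\tau*p_0+a\int_0^\tau G_{\tau-\tau'}*\Bigl(\delta_{\sigma=0}-\frac{\one_{|\sigma|>1}\,\tp(\tau')}{m(\tau')}\Bigr)d\tau' .
\end{equation}
\end{definition}

\begin{proposition}[The two timescales]\label{prop:wp}
Under Assumption \ref{as}, equation \eqref{HLtau} has a unique maximal solution, on an interval $[0,\tau^*)$, and $\tp(\tau)$ is a probability density. If $\tau^*<+\infty$, then $\tp(\tau)$ converges in $L^1$ as $\tau\to\tau^*$, and $m(\tau)\to0$. In all cases $t(\tau):=\int_0^\tau\lambda$ maps $[0,\tau^*)$ onto $[0,\infty)$, and $p(t(\tau)):=\tp(\tau)$ is the unique solution of \eqref{HL}. In particular
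\[
\tau^*=\alpha\int_0^\infty\Gamma(t)\,dt .
\]
\end{proposition}

We call $\tau^*$ the \emph{lifespan} in the dilated timescale.

\begin{theorem}[Comparison and contraction]\label{thm:contraction}
Let $M_1,M_2$ be the tail functions of two solutions of \eqref{HLtau}, and let $\gamma:=\min(1/4,a/8)$. As long as both solutions exist,
\[
\sup_{r\ge0}\,(M_1-M_2)_+(\tau,r)\le\min(1,2e^{-\gamma\tau})\,\sup_{r\ge0}\,(M_1-M_2)_+(0,r).
\]
In particular, $M_1(0,\cdot)\le M_2(0,\cdot)$ implies $M_1\le M_2$ and $\tau_1^*\le\tau_2^*$.
\end{theorem}

\subsection{Relaxation versus freezing}

\subsubsection{Main result}

\begin{theorem}[Long time behavior]\label{thm:main}
Let $\alpha>0$ and let $p_0$ satisfy Assumption \ref{as}. Then $p(t)$ converges in $L^1(\R)$ to a steady state $p_\infty$ as $t\to\infty$, and exactly one of the following holds.
\begin{enumerate}
\item \emph{The fluid case:} $\tau^*=+\infty$ and $\alpha>1/2$. Then $p_\infty=p_*$, and $\|p(t)-p_*\|_{L^1}\le Ce^{-ct}$ for some $C,c>0$.
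\item \emph{The critical case:} $\tau^*=+\infty$ and $\alpha=1/2$. Then $p_\infty(\sigma)=(1-|\sigma|)_+$, and there is an integer $n\ge1$ such that
\[
\lim_{t\to\infty}t\,\Gamma(t)=\frac1{\pi^2n^2}.
\]
\item \emph{The frozen case:} $\tau^*<+\infty$. Then $p_\infty$ is supported in $[-1,1]$, and there are an integer $k\ge1$ and a number $b>0$ such that
\begin{align}
p_\infty(1-y)+p_\infty(-1+y)&=\frac y\alpha+(-1)^k\frac{k!}{(2k)!}\,b\,y^{2k}+o(y^{2k}),&&y\to0^+,\label{profile}\\
\Gamma(t)&\sim\alpha b^2\bigl((2k-1)\alpha^2b^2\,t\bigr)^{-\frac{2k}{2k-1}},&&t\to\infty.\label{aging}
\end{align}
\end{enumerate}
If $\alpha<1/2$, every solution is frozen, and $\int_0^\infty\Gamma(t)\,dt\le(1-2\alpha)^{-1}$.
\end{theorem}

For $k=1$, formula \eqref{aging} reads $\Gamma(t)\sim(\alpha^3b^2t^2)^{-1}$. By \eqref{profile}, the slope $1/\alpha$ at the threshold is the same for all frozen limits. The first correction to it determines both the aging exponent and the prefactor.

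\subsubsection{Proof strategy: The limit equation and the boundary layer}
When $m$ is small, the absorption rate $\lambda$ is large, and \eqref{HLtau} is close to the linear \emph{limit equation}
\begin{equation}\label{limit}
\p_\tau\tp=\p_{\sigma\sigma}\tp+a\,\delta_{\sigma=0}\quad\text{on }(-1,1),\qquad \tp(\tau,\pm1)=0 .
\end{equation}
Its steady state $\frac a2(1-|\sigma|)$ has mass $a/2$. For $\alpha<1/2$ this exceeds the available mass, so the dilated solution cannot last forever.

To find the rate, we resolve the layer of width $\lambda^{-1/2}$ outside the threshold. Suppose that, seen from inside, $M-\frac a2(1-r)^2$ has slope $g(\tau)$ as a function of $1-r$. Matching it with an exponential profile outside gives $m\approx g/\sqrt\lambda$, that is,
\begin{equation}\label{heur}
m\approx\alpha g^2 .
\end{equation}
Thus $m$ is much smaller than $g$, and to leading order $g$ is the boundary slope of a caloric function with zero boundary value. Such a slope should vanish like $(\tau^*-\tau)^k$ at a finite time, or decay like $e^{-\pi^2n^2\tau}$ at infinity. Returning to the timescale $t$ gives the rates above. The work lies in justifying \eqref{heur} with no prior control on the oscillations of $m$, and in excluding that $g$ vanishes to infinite order.

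\subsection{Selection of the scenario and of the exponent}
Let $f$ be a probability density. We consider the initial data
\[
p_0^\theta(\sigma):=\theta^{-1}f(\sigma/\theta),\qquad\theta\in I,
\]
where $I$ is the open half-line of those $\theta>0$ for which Assumption \ref{as} holds.

\begin{theorem}[Generic and exceptional aging]\label{thm:selection}
\leavevmode
\begin{enumerate}
\item For every $\alpha>0$, we have $k=1$ for Lebesgue almost every $\theta\in I$ whose solution is frozen.
\item Let $\alpha\ge1/2$, and let $f$ be bounded with unbounded support. There is $\theta_c\in(0,\infty)$ such that the solution is frozen for $\theta<\theta_c$ and is not frozen for $\theta>\theta_c$. Moreover:
\begin{enumerate}
\item if $\alpha>1/2$, the solution with $\theta=\theta_c$ is frozen and has $k\ge2$;
\item if $\alpha=1/2$, then $n=1$ for every $\theta>\theta_c$.
\end{enumerate}
\end{enumerate}
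\end{theorem}

In particular, for $\alpha<1/2$ the data for which $t^2\Gamma(t)$ has a positive finite limit are $L^1$-dense among those satisfying Assumption \ref{as}.

\section{Well-posedness and contraction in the dilated timescale}\label{sec:3}

From now on we drop the tilde from $\tp$. We use the comparison principle, the strong maximum principle, Hopf's lemma and the interior $W^{2,1}$ estimates for linear parabolic equations in their standard forms \cite{Lieb}. Constants $C,c>0$ may depend on $\alpha$ and on the solution under consideration.

\subsection{Construction of the solution}
The map $f\mapsto\one_{|\sigma|>1}f/\int_{|\sigma|>1}f$ is locally Lipschitz on the open subset of $L^1$ where the denominator is positive. Picard iteration in \eqref{duhamel} therefore gives a unique maximal solution. Once $m$ is known, $p$ solves a linear equation with a locally bounded potential and non-negative data, so $p\ge0$. The measure in parentheses in \eqref{duhamel} has mass zero and total variation $2$. Hence $p(\tau)$ is a probability density, and it has a limit in $L^1$ as $\tau\to\tau^*$ if $\tau^*<+\infty$. This limit has $m=0$, since otherwise the solution could be continued.

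The function $M$ is continuous and solves \eqref{tail}, whose last term is bounded. By interior estimates, $M$ and
\[
q(\tau,r):=-\p_rM(\tau,r)=p(\tau,r)+p(\tau,-r)\ge0
\]
are locally H\"older continuous for $\tau>0$ and $r>0$, up to $\tau=\tau^*$ when $\tau^*$ is finite. We also note that $\lambda\ge a$, because $m\le1$.

\begin{lemma}[Quadratic growth]\label{lem:growth}
If $\tau^*<+\infty$, then $M(\tau,r)\le C\bigl(\tau^*-\tau+(r-1)^2\bigr)$.
\end{lemma}
\begin{proof}
For small $\rho$ let $S(\rho)$ be the maximum of $M$ on $[\tau^*-\rho^2,\tau^*]\times[1-\rho,1+\rho]$. By iteration it suffices to show that $S(\rho/2)\le\max(C\rho^2,S(\rho)/4)$. If this fails, there are $\rho_j$ with $S(\rho_j/2)>\max(j\rho_j^2,S(\rho_j)/4)$. The functions
\[
M_j(s,x):=M(\tau^*+\rho_j^2s,1+\rho_jx)/S(\rho_j)
\]
take values in $[0,1]$ on $[-1,0]\times[-1,1]$ and satisfy $|\p_sM_j-\p_{xx}M_j|\le a/j$. A subsequence converges locally uniformly on $(-1,0]\times(-1,1)$ to a non-negative caloric function. The limit vanishes at $(0,0)$, and its maximum is at least $1/4$. This contradicts the strong maximum principle.
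\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
It remains to change the timescale. If $\tau^*=+\infty$, then $t(\tau)\ge a\tau\to\infty$. If $\tau^*<+\infty$, then $\lambda\ge c/(\tau^*-\tau)$ by Lemma \ref{lem:growth}, and again $t(\tau)\to\infty$. We thus obtain a global solution of \eqref{HL} with $\Gamma>0$. Any other solution can be transformed into a solution of \eqref{duhamel} as long as its activity is positive, and so it coincides with ours up to that time. By continuity its activity never vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:contraction}}
Let $W:=M_1-M_2$ and $\kappa:=M_2/m_2$. Note that $0\le\kappa\le1$ for $r\ge1$. Subtracting the equations \eqref{tail}, we find $W(\tau,0)=0$ and
\begin{equation}\label{diff}
\mathcal LW:=\p_\tau W-\p_{rr}W+\lambda_1(\tau)\one_{r>1}\bigl(W-\kappa\,W(\tau,1)\bigr)=0 .
\end{equation}
The operator $\mathcal L$ has a maximum principle. Indeed, let $z$ be bounded, with $\mathcal Lz\le0$, and with $z\le0$ at $\tau=0$ and at $r=0$. Then
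\[
\p_\tau z-\p_{rr}z+\lambda_1\one_{r>1}z\le\lambda_1\sup_rz_+ ,\qquad\text{so}\qquad\sup_rz_+(\tau)\le\int_0^\tau\lambda_1\sup_rz_+ .
\]
Gronwall's lemma gives $z\le0$.

Since $\mathcal L1\ge0$, the estimate holds with the factor $1$. Next let
\[
Z(r):=\sin\frac{\pi(1+\min(r,2))}{6}\in[1/2,1].
\]
This function is $C^{1,1}$ and non-decreasing. Using $\lambda_1\ge a$ and $\kappa\le1$, we get
\[
e^{\gamma\tau}\mathcal L(e^{-\gamma\tau}Z)\ge-\gamma Z-Z''+a\one_{r>1}\bigl(Z-Z(1)\bigr).
\]
The right hand side is at least $(\pi^2/36-\gamma)Z\ge0$ for $r<2$, and equals $a(1-\sqrt3/2)-\gamma\ge0$ for $r>2$. Comparing $W$ with $2e^{-\gamma\tau}Z\sup W_+(0,\cdot)$ gives the factor $2e^{-\gamma\tau}$. Finally, $m_1\le m_2$ prevents the second solution from reaching its lifespan before the first. \qed

\subsection{The threshold $\alpha=1/2$}
By \eqref{tail},
\[
\frac d{d\tau}\int_0^1rM\,dr=1-\frac a2-m(\tau)-q(\tau,1).
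\]
Since $0\le\int_0^1rM\,dr\le1/2$, it follows that
\begin{equation}\label{budget}
\Bigl(\frac a2-1\Bigr)\tau+\int_0^\tau m\,d\tau'\le\frac12,\qquad\tau<\tau^* .
\end{equation}
For $\alpha<1/2$ this gives $\tau^*\le\alpha/(1-2\alpha)$, which is the last assertion of Theorem \ref{thm:main}.

We also record a lower bound. Let $p^D$ solve the limit equation \eqref{limit} with zero initial data, and extend it by zero. The comparison principle on $(-1,1)$ gives
\begin{equation}\label{pD}
p\ge p^D .
\end{equation}
The function $p^D$ increases with $\tau$ to $\frac a2(1-|\sigma|)_+$. By Hopf's lemma, $p^D(\tau,\sigma)\ge c(\tau)(1-|\sigma|)$ with $c(\tau)>0$ for $\tau>0$.

\section{The boundary layer at the threshold}\label{sec:4}

Let $y:=1-r$, so that $y>0$ inside the threshold, and define
\[
v(\tau,y):=M(\tau,1-y)-\frac a2\,y_+^2,\qquad y\le1 .
\]
Equation \eqref{tail} becomes
\begin{equation}\label{veq}
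\p_\tau v=\p_{yy}v-\lambda(\tau)\one_{y<0}\,v,\qquad v(\tau,0)=m(\tau),\qquad 0\le v\le m(\tau)\ \text{ for }y\le0 .
\end{equation}

\subsection{Representation inside the threshold}
On $0<y<1$ the function $v$ is caloric, with boundary values $m(\tau)$ and $1-a/2$. Therefore
\begin{equation}\label{rep}
v(\tau,y)=\Bigl(1-\frac a2\Bigr)y+\sum_{n\ge1}w_ne^{-\pi^2n^2\tau}\sin(n\pi y)+\int_0^\tau K(\tau-\tau',y)\,m(\tau')\,d\tau' .
\end{equation}
Here $w_n$ are the sine coefficients of $v(0,y)-(1-a/2)y$, which are bounded, and
\[
K(s,y):=\sum_{n\ge1}2\pi n\,e^{-\pi^2n^2s}\sin(n\pi y)
\]
is the Poisson kernel of the strip. It satisfies $K\ge0$ and $\int_0^\infty K(s,y)\,ds\le1$ for $0\le y\le1$. Moreover $\p_yK(s,0)\ge cs^{-3/2}$ for $s$ in bounded sets. We set
\begin{equation}\label{cn}
c_n:=w_n+2\pi n\int_0^{\tau^*}e^{\pi^2n^2\tau}m(\tau)\,d\tau\in(-\infty,+\infty].
\end{equation}
Because $m>0$ and $(w_n)$ is bounded,
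\begin{equation}\label{cnpos}
c_n>0\quad\text{for all large }n .
\end{equation}
This observation will exclude vanishing of infinite order.

\subsection{The activity is determined by the slope}
For $0<h\le1$ let $Q_h(\tau_0):=[\tau_0-h^2,\tau_0]\times[-h,h]$.

\begin{lemma}\label{lem:barrier}
Let $\Lambda>0$, $E\ge0$ and $g\in\R$. Let $z$ be continuous on $Q_h(\tau_0)$, with
\[
\p_\tau z\le\p_{yy}z-\Lambda\one_{y<0}\,z,\qquad z\le gy_++E .
\]
Then, with an absolute constant $C_0$,
\[
z(\tau_0,0)\le\frac g{\sqrt\Lambda}+\frac{C_0}{h\sqrt\Lambda}\Bigl(E+\frac{|g|}{\sqrt\Lambda}\Bigr).
\]
\end{lemma}

The proof is given in Appendix \ref{app}. Applied to $-z$, the lemma gives the corresponding lower bound for supersolutions.

Let $\underline m$ and $\overline m$ be the minimum and the maximum of $m$ on $[\tau_0-h^2,\tau_0]$. Since $v\ge0$ for $y<0$, the function $v$ is a subsolution for $\Lambda=a/\overline m$ and a supersolution for $\Lambda=a/\underline m$. Taking $g=0$, we obtain the rough estimate
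\begin{equation}\label{rough}
m(\tau_0)\le\frac Ch\,\sqrt{\overline m}\,\max_{Q_h(\tau_0)}|v| .
\end{equation}
The next lemma is the precise form of \eqref{heur}. It applies whether $\tau^*$ is finite or not.

\begin{lemma}\label{lem:slave}
Let $g(\tau)$ be continuous and non-zero for $\tau$ near $\tau^*$. Assume that for every $\eps>0$ and all $\tau_0$ close enough to $\tau^*$ there is $h=h(\eps,\tau_0)\in(0,1]$, with $\tau_0-h^2\to\tau^*$ as $\tau_0\to\tau^*$, such that on $Q_h(\tau_0)$
\[
|g(\tau)-g_0|\le\eps|g_0|,\qquad|v-g_0y_+|\le\eps|g_0|h,\qquad|g_0|\le\eps h,\qquad\text{where }g_0:=g(\tau_0).
\]
Then $g>0$ near $\tau^*$, and $m(\tau)\sim\alpha g(\tau)^2$ as $\tau\to\tau^*$.
\end{lemma}
\begin{proof}
At $y=0$ the assumptions give $\overline m\le\eps^2h^2$. Hence $h\sqrt\Lambda\ge\sqrt a/\eps$ for both choices of $\Lambda$ above. Lemma \ref{lem:barrier} with $E=\eps|g_0|h$ yields
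\[
(g_0-C\eps|g_0|)\sqrt{\alpha\underline m}\le m(\tau_0)\le(g_0+C\eps|g_0|)\sqrt{\alpha\overline m}.
\]
For small $\eps$ the second inequality forces $g_0>0$. The positive continuous function $F:=m/(\alpha g^2)$ then satisfies
\begin{equation}\label{Fiter}
(1-C\eps)\min_{[\tau_0-h^2,\tau_0]}\sqrt F\le F(\tau_0)\le(1+C\eps)\max_{[\tau_0-h^2,\tau_0]}\sqrt F .
\end{equation}
If $F$ were unbounded near $\tau^*$, we could apply \eqref{Fiter} at times where $F$ attains its running maximum, and get $F\le(1+C\eps)^2$ at these times. This is a contradiction. Running minima show in the same way that $F$ is bounded away from zero. We can now take the upper and lower limits in \eqref{Fiter}:
\[
(1-C\eps)^2\le\liminf F\le\limsup F\le(1+C\eps)^2 .
\]
Since $\eps$ is arbitrary, $F\to1$.
\end{proof}

\section{Infinite lifespan: The fluid and the critical cases}\label{sec:5}

In this section $\tau^*=+\infty$, so that $\alpha\ge1/2$ by \eqref{budget}.

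\subsection{The fluid case. Proof of Theorem \ref{thm:main}-(1)}
Let $m_*>0$ be the activity of $p_*$ and let $\lambda_*:=a/m_*$. Theorem \ref{thm:contraction}, applied to $p$ and $p_*$ in both orders, gives $|m(\tau)-m_*|\le2e^{-\gamma\tau}$. Hence $|\lambda-\lambda_*|\le Ce^{-\gamma\tau}$. The difference $u:=p-p_*$ satisfies
\[
\p_\tau u=\p_{\sigma\sigma}u-\lambda\one_{|\sigma|>1}u-(\lambda-\lambda_*)\one_{|\sigma|>1}p_* .
\]
A Brownian motion killed at rate at least $a$ on $\{|\sigma|>1\}$ survives for a unit time with a probability that is less than one, uniformly in its starting point. The homogeneous equation therefore decays exponentially in $L^1$, and Duhamel's formula gives $\|u(\tau)\|_{L^1}\le Ce^{-c\tau}$. Since $d\tau/dt\to\alpha m_*>0$, the convergence is exponential in $t$ as well. \qed

\subsection{The critical case. Proof of Theorem \ref{thm:main}-(2)}
Now $a=2$, and $p^D$ increases to $(1-|\sigma|)_+$, which has mass one. By \eqref{pD}, $\|p-p^D\|_{L^1}=1-\|p^D\|_{L^1}\to0$. This proves the convergence of $p$, and that $m\to0$. Applying Theorem \ref{thm:contraction} to $p(\cdot)$ and $p(\cdot+s)$ and letting $s\to\infty$, we get $m(\tau)\le2e^{-\gamma\tau}$. Thus
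\[
\beta^*:=\sup\{\beta:\ m=O(e^{-\beta\tau})\}>0 .
\]

Let $\beta<\beta^*$ satisfy $\pi^2j^2<\beta<\pi^2(j+1)^2$ for an integer $j\ge0$. Then $c_1,\dots,c_j$ are finite, and
\begin{equation}\label{critexp}
v(\tau,y)=\one_{y>0}\sum_{n\le j}c_ne^{-\pi^2n^2\tau}\sin(n\pi y)+O(e^{-\beta\tau})\qquad\text{uniformly in }y\le1 .
\end{equation}
For $y\le0$ this is contained in \eqref{veq}. For $y>0$ we use \eqref{rep}. In each of the first $j$ modes, extending the time integral from $\tau$ to infinity costs $O(e^{-\beta\tau})$. The remaining part of $K$ has an absolute integral over $0<s<1$ that is bounded uniformly in $y$, and it is $O(e^{-\pi^2(j+1)^2s})$ for $s\ge1$. This proves \eqref{critexp}.

Suppose that the sum in \eqref{critexp} vanishes for all such $\beta$. Then \eqref{rough} with $h=1$ gives $m=O(e^{-3\beta\tau/2})$, which forces $\beta^*=+\infty$. Hence all the $c_n$ vanish, contrary to \eqref{cnpos}.

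Consequently there is a first index $n$ with $c_n\neq0$, it satisfies $\pi^2n^2<\beta^*$, and
\[
v=\one_{y>0}\,c_ne^{-\pi^2n^2\tau}\sin(n\pi y)+o(e^{-\pi^2n^2\tau}).
\]
Lemma \ref{lem:slave} applies with $g=n\pi c_ne^{-\pi^2n^2\tau}$, taking for $h$ a small constant depending on $\eps$ and $n$. It gives
\begin{equation}\label{critrate}
c_n>0,\qquad m(\tau)\sim\alpha n^2\pi^2c_n^2\,e^{-2\pi^2n^2\tau}.
\end{equation}
Therefore $t(\tau)=\int_0^\tau2/m\sim(\pi^2n^2m(\tau))^{-1}$, as claimed. \qed

\section{Finite lifespan: The frozen case}\label{sec:6}

In this section $\tau^*<+\infty$. By Proposition \ref{prop:wp}, $p(t)$ converges in $L^1$ to $p_\infty:=p(\tau^*)$, which is supported in $[-1,1]$. We write
\[
\xi:=\tau^*-\tau,\qquad\mu(\xi):=m(\tau^*-\xi),\qquad\rho:=(\xi+y^2)^{1/2}.
\]
Lemma \ref{lem:growth} gives $\mu=O(\xi)$ and $v=O(\rho^2)$. These bounds are invariant under the parabolic scaling, and \eqref{rough} does not improve them. We first show that $\mu$ is smaller, and then expand $v$.

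\subsection{The activity vanishes faster than linearly}

\begin{lemma}\label{lem:small}
We have $\mu(\xi)=o(\xi)$ as $\xi\to0$.
\end{lemma}
\begin{proof}
The function $q(\tau,1-y)$ is non-negative and caloric for $0<y<1$, so
\[
q(\tau^*,1-y)\ge\int_0^{\tau^*/2}K(\xi,y)\,q(\tau^*-\xi,1)\,d\xi .
\]
Since $\int_0^yq(\tau^*,1-y')\,dy'=M(\tau^*,1-y)\le Cy^2$, the quotient $q(\tau^*,1-y)/y$ is bounded along a sequence $y\to0$. Fatou's lemma gives
\begin{equation}\label{dini}
\int_0^{\tau^*/2}q(\tau^*-\xi,1)\,\xi^{-3/2}\,d\xi<\infty .
\end{equation}

Suppose that $\mu(\xi_j)\ge\eps\xi_j$ for some $\eps>0$ and $\xi_j\to0$. Define
\[
M_j(s,x):=\xi_j^{-1}M(\tau^*+\xi_js,\,1-\sqrt{\xi_j}\,x),\qquad q_j:=\p_xM_j\ge0,\qquad s<0 .
\]
The $M_j$ are locally bounded by Lemma \ref{lem:growth}, and $|\p_sM_j-\p_{xx}M_j|\le a$. Along a subsequence, $M_j$ and $q_j$ converge locally uniformly. Let $\bar q$ be the limit of $q_j$. By \eqref{dini}, $\bar q(s,0)=0$ for all $s<0$. By \eqref{pD}, $\bar q(s,x)\ge cx$ for $x>0$.

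On the other hand, $M_j(s,0)\ge\eps/2$ for $s$ in a fixed neighborhood of $-1$ and large $j$. Differentiating \eqref{tail}, we find for such $s$
\[
\p_sq_j=\p_{xx}q_j-\frac{a}{M_j(s,0)}\one_{x<0}\,q_j\ge\p_{xx}q_j-\frac{2a}\eps\,q_j .
\]
This inequality passes to $\bar q$. The strong maximum principle then gives $\bar q(-1,0)>0$, a contradiction.
\end{proof}

\subsection{Expansion at the freezing point}
We assign degree one to $y$ and degree two to $\xi$. The following lemma, proved in Appendix \ref{app}, is a Taylor expansion of \eqref{rep}.

\begin{lemma}\label{lem:taylor}
Let $j\ge1$ be an integer with $\int_0^{\tau^*}\mu(s)s^{-j-1/2}ds<\infty$. There is a caloric polynomial $P_j$, odd in $y$ and of degree at most $2j-1$, such that for $y\ge0$ and $2\rho^2\le\min(1,\tau^*)$,
\begin{equation}\label{taylor}
|v-P_j|\le C\Bigl(\rho^{2j+1}+\rho^{2j+1}\int_{2\rho^2}^{\tau^*}\frac{\mu(s)\,ds}{s^{j+3/2}}+\rho^{2j-1}\int_0^{2\rho^2}\frac{\mu(s)\,ds}{s^{j+1/2}}+\sup_{s\le2\rho^2}\mu(s)\Bigr).
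\end{equation}
For $1\le i<j$, the coefficient of $y^{2i+1}$ in $P_j$ is a non-zero multiple of the absolutely convergent series $\sum_nn^{2i+1}e^{-\pi^2n^2\tau^*}c_n$.
\end{lemma}

In particular, using \eqref{veq} for $y<0$,
\begin{equation}\label{schauder}
\mu=O(\xi^\beta)\ \text{ with }\ j-\tfrac12<\beta<j+\tfrac12\qquad\Longrightarrow\qquad v=\one_{y>0}P_j+O(\rho^{2\beta}).
\end{equation}
The polynomial $P_1$ is a multiple of $y$. Taking $\beta=1$ and recalling that $v=O(\rho^2)$, we see that $P_1=0$.

\begin{lemma}\label{lem:gain}
We have $\mu(\xi)=O(\xi^{5/4})$.
\end{lemma}
\begin{proof}
For $0<\eta<1$ let $\omega(\xi):=\xi(\xi+\eta)^{1/4}$ and $A:=\sup\mu/\omega$, which is finite. Estimate \eqref{taylor} with $j=1$, together with \eqref{veq}, gives $|v|\le C(1+A)\,\omega(\rho^2)$ for small $\rho$, with $C$ independent of $\eta$. We insert this in \eqref{rough}, with $h=\sqrt\xi$:
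\[
\frac{\mu(\xi)}{\omega(\xi)}\le C(1+A)\Bigl(\frac1\xi\max_{[\xi,2\xi]}\mu\Bigr)^{1/2}.
\]
By Lemma \ref{lem:small}, there is $\xi_1>0$, independent of $\eta$, such that the right hand side is at most $(1+A)/2$ for $\xi\le\xi_1$. For $\xi\ge\xi_1$ we have $\mu/\omega\le\xi_1^{-5/4}$. Hence $A\le\max(1,\xi_1^{-5/4})$, and we let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}-(3)}
Let $\beta^*:=\sup\{\beta:\mu=O(\xi^\beta)\}$. By Lemma \ref{lem:gain}, $\beta^*>1$.

\emph{Step 1. The order of vanishing is finite.} Suppose that $P_j=0$ in \eqref{schauder} for every admissible $\beta<\beta^*$. Then \eqref{rough} with $h=\sqrt\xi$ gives $\mu=O(\xi^{(3\beta-1)/2})$. Since $\beta^*>1$, this forces $\beta^*=+\infty$. So all the $P_j$ vanish, and by Lemma \ref{lem:taylor},
\[
\sum_{n\ge1}n^{2i+1}e^{-\pi^2n^2\tau^*}c_n=0\qquad\text{for every }i\ge1 .
\]
By \eqref{cnpos} there is $n_0$ such that $c_n>0$ for $n\ge n_0$. The sum is then at least $c\,n_0^{2i+1}-C(n_0-1)^{2i+1}$, with $c,C$ independent of $i$. This is positive for large $i$, a contradiction.

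\emph{Step 2. The leading term.} Hence \eqref{schauder} holds for some $\beta$ with $P_j\ne0$. Let $P$ be the homogeneous part of $P_j$ of lowest degree, say $2k+1$. Then $2k+1<2\beta$, and $k\ge1$ because $v=O(\rho^2)$. An odd caloric polynomial is determined by its slope at $y=0$. So for some $b\neq0$,
\begin{equation}\label{lead}
v=\one_{y>0}P+o(\rho^{2k+1}),\qquad P=b\sum_{i=0}^k(-1)^i\frac{k!}{(k-i)!}\,\xi^{k-i}\frac{y^{2i+1}}{(2i+1)!}.
\end{equation}
We check the assumptions of Lemma \ref{lem:slave} with $g=b\xi^k$. At $\tau_0=\tau^*-\xi_0$ take $h=\eps_1\sqrt{\xi_0}$, where $\eps_1$ is a small constant. On $Q_h(\tau_0)$,
\[
|g-g_0|\le C\eps_1^2|g_0|,\qquad|P-g_0y|\le C\eps_1^2|g_0|h .
\]
As $\xi_0\to0$, the remainder in \eqref{lead} is $o(|g_0|h)$, and $g_0/h\to0$ because $k\ge1$. The lemma applies and gives
\begin{equation}\label{murate}
b>0,\qquad\mu(\xi)\sim\alpha b^2\xi^{2k}.
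\end{equation}

\emph{Step 3. Back to the timescale $t$.} We have $d\xi/dt=-\alpha\mu(\xi)$. Hence $\xi^{1-2k}\sim(2k-1)\alpha^2b^2t$, and \eqref{murate} becomes \eqref{aging}. Finally, $v-P$ is caloric for $y>0$. The interior gradient estimate, on a cylinder of radius $y/2$ with top center $(\tau^*,y)$, shows that $\p_y(v-P)(\tau^*,y)=o(y^{2k})$. Since $q=ay+\p_yv$ for $y>0$, this is \eqref{profile}. \qed

\section{Selection: Proof of Theorem \ref{thm:selection}}\label{sec:7}

We mark the dependence on $\theta$ by a superscript. The initial tail function is $M^\theta(0,r)=\int_{|\sigma|>r/\theta}f$. It is non-decreasing in $\theta$, and continuous in $\theta$ for the uniform norm. By Theorem \ref{thm:contraction}, $M^\theta$ and the lifespan $\tau^*(\theta)$ are non-decreasing in $\theta$. For $\theta'<\theta$, equation \eqref{diff} shows that $W:=M^\theta-M^{\theta'}\ge0$ satisfies
\begin{equation}\label{Wsuper}
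\p_\tau W\ge\p_{rr}W-\lambda^\theta\one_{r>1}W,\qquad\tau<\tau^*(\theta').
\end{equation}

\subsection{The generic exponent}
A finite monotone function has a finite derivative almost everywhere. It is therefore enough to prove that the left derivative of $\tau^*(\cdot)$ is infinite at every frozen $\theta$ with $k\ge2$. We may assume that
\[
\xi:=\tau^*(\theta)-\tau^*(\theta')\to0\qquad\text{as }\theta'\uparrow\theta,
\]
since otherwise the claim is clear. The constants below do not depend on $\theta'$, which is taken close to $\theta$.

Choose $0<r_1<r_2$ such that $f$ has positive mass on $\{r_1<\theta|\sigma|<r_2\}$. By Fubini's theorem,
\[
\int_{r_1}^{r_2}W(0,r)\,dr\ge(\theta-\theta')\int_{r_1/\theta'<|\sigma|<r_2/\theta}|\sigma|f(\sigma)\,d\sigma\ge c(\theta-\theta').
\]
On $[0,\tau^*(\theta)/2]$ the rate $\lambda^\theta$ is bounded. So \eqref{Wsuper} gives $W\ge c(\theta-\theta')$ at time $\tau^*(\theta)/2$ for $1/3\le r\le2/3$. Afterwards $W$ is non-negative and caloric on $0<r<1$. Comparison with the Dirichlet heat flow on this interval yields
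\begin{equation}\label{Whopf}
W(\tau,1-y)\ge c_*(\theta-\theta')\,y,\qquad0\le y\le\tfrac12,\quad\tfrac34\tau^*(\theta)\le\tau\le\tau^*(\theta'),
\end{equation}
for some $c_*>0$. In view of Lemma \ref{lem:growth}, this implies $\xi>0$.

We apply the lower bound in Lemma \ref{lem:barrier} to $W(\tau,1-y)$, with
\[
\tau_0=\tau^*(\theta'),\qquad h=\sqrt\xi,\qquad g=c_*(\theta-\theta'),\qquad E=0,\qquad\Lambda=\max_{[\tau_0-h^2,\tau_0]}\lambda^\theta .
\]
By \eqref{murate}, $\Lambda$ is of exact order $\xi^{-2k}$, so $h\sqrt\Lambda\to\infty$. Since $m^{\theta'}(\tau_0)=0$, we obtain
\[
C\xi^{2k}\ge m^\theta(\tau_0)=W(\tau_0,1)\ge c(\theta-\theta')\,\xi^k .
\]
Thus $\xi/(\theta-\theta')\ge c\,\xi^{1-k}\to\infty$ when $k\ge2$. This proves part (1).

\subsection{The threshold}
We need one criterion for each alternative.

\begin{lemma}\label{lem:criteria}
(i) If $\alpha\ge1/2$ and $v(0,\cdot)\ge0$ on $[0,1]$, then $\tau^*=+\infty$.

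(ii) There is a constant $C_1$, depending only on $\alpha$, such that for $\tau_1\ge0$ and $s>0$ with $\tau_1+s<\tau^*$,
\begin{equation}\label{neumann}
2\int_0^1G_s(y)\,v(\tau_1,y)\,dy+C_1e^{-1/(4s)}>0 .
\end{equation}
\end{lemma}
\begin{proof}
(i) The first two terms of \eqref{rep} add up to a caloric function with non-negative data. If $\tau^*$ were finite, Fatou's lemma would give
\[
\liminf_{y\to0^+}\frac{v(\tau^*,y)}y\ge\int_0^{\tau^*}\p_yK(\xi,0)\,\mu(\xi)\,d\xi>0 .
\]
This contradicts Lemma \ref{lem:growth}.

(ii) On $0<y<1$ we have $|v|\le1+a/2$, and $\p_yv(\tau,0)=q(\tau,1)\ge0$. So $v$ is a subsolution of the heat equation with a Neumann condition at $y=0$. Let $\bar v$ be the heat flow on $\R$ started at time $\tau_1$ from $v(\tau_1,|y|)\one_{|y|<1}$. Then $v-\bar v$ vanishes initially on $(0,1)$ and is at most $2+a$ at $y=1$. Hence $(v-\bar v)(\tau_1+s,0)$ is at most $2+a$ times the probability that a reflected Brownian motion with generator $\p_{yy}$ goes from $0$ to $1$ within time $s$. This probability is at most $4e^{-1/(4s)}$. Since $v(\tau_1+s,0)=m(\tau_1+s)>0$, we get \eqref{neumann}.
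\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}-(2)]
For $\theta\ge2\|f\|_\infty$ we have $M^\theta(0,r)\ge1-r\ge\frac a2(1-r)^2$ on $[0,1]$. By Lemma \ref{lem:criteria}-(i), the solution is not frozen. As $\theta\to0$, $v^\theta(0,y)\to-ay^2/2$ boundedly on $[0,1)$. For this limit function the left hand side of \eqref{neumann} is $-as+o(s)$, which is negative for a small $s$. Hence $\tau^*(\theta)\le s$ for small $\theta$. The existence of $\theta_c$ follows by monotonicity.

(a) Let $\alpha>1/2$. For a fluid solution $\inf_\tau m>0$. By Theorem \ref{thm:contraction}, the activity of solutions with nearby values of $\theta$ also stays away from zero. So the set of fluid $\theta$ is open, and $\tau_1:=\tau^*(\theta_c)<+\infty$.

Suppose that $k=1$ at $\theta_c$. By \eqref{lead}, $v^{\theta_c}(\tau_1,y)=-by^3/6+o(y^3)$ with $b>0$. For this function the left hand side of \eqref{neumann} is at most $-cs^{3/2}$ for small $s$. Fix such an $s$. By Theorem \ref{thm:contraction}, $v^\theta(\tau_1,\cdot)\to v^{\theta_c}(\tau_1,\cdot)$ uniformly as $\theta\downarrow\theta_c$. Thus \eqref{neumann} fails for some $\theta>\theta_c$, although $\tau^*(\theta)=+\infty$. Therefore $k\ge2$.

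(b) Let $\alpha=1/2$ and $\theta>\theta'>\theta_c$. By Section \ref{sec:5}, the integer $n$ is the first index with $c_n\ne0$. By \eqref{critrate}, $c_1^{\theta'}$ and $c_1^\theta$ are finite and non-negative. We have $w_1^\theta\ge w_1^{\theta'}$. Moreover $m^\theta>m^{\theta'}$ for $\tau>0$, by \eqref{Wsuper} and the strong maximum principle. Formula \eqref{cn} gives $c_1^\theta>c_1^{\theta'}\ge0$, so $n=1$ at $\theta$.
\end{proof}

\section{Discussion}\label{sec:8}

\subsection{On the role of the dilated timescale}
In the neuron model of \cite{DZ}, an interval of dilated time can correspond to a single instant, and the main question is whether the original time reaches infinity. Here the original time always reaches infinity, and the question is whether the dilated time does. In both problems a steady state of a linear limit equation gives the threshold. For \eqref{HL} the new timescale also reveals an order structure, and it turns aging into a local question at the single point $(\tau^*,1)$. The aging exponents are discrete because homogeneous caloric polynomials have integer degrees.

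\subsection{Further directions}
Our results do not cover a material under sustained shear. In the dilated timescale the shear becomes a drift proportional to $1/m$, and the equation for $M$ is no longer closed. We do not know whether every solution then converges to the steady flow.

We have shown that some $k\ge2$ occurs when $\alpha>1/2$. We have not shown that every $k$ and every $n$ is attained, nor that $k\ge2$ occurs when $\alpha<1/2$. It would also be interesting to treat the heavy-tailed noise of \cite{PFS}, for which the limit equation is nonlocal.

\begin{appendices}
\section{Postponed proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:barrier}}
By parabolic scaling we may assume that $h=1$ and $\tau_0=1$. The equation $\p_\tau z=\p_{yy}z-\Lambda\one_{y<0}z$ has the positive solutions
\[
\Phi(y):=\begin{cases}y+\Lambda^{-1/2},&y\ge0,\\ \Lambda^{-1/2}e^{\sqrt\Lambda\,y},&y\le0,\end{cases}\qquad
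\Psi(y):=\frac{\cosh(\sqrt\Lambda\min(y,0))}{\cosh\sqrt\Lambda},\qquad
\Theta(\tau,y):=\mathbb E_y\,e^{-\Lambda A_\tau}.
\]
Here $A_\tau$ is the time spent in $(-\infty,0)$, up to time $\tau$, by a Brownian motion with generator $\p_{yy}$. We have $\Phi(1)\ge1$, $\Psi(-1)=1$ and $\Theta(0,\cdot)=1$. So $B:=\Phi+\Psi+\Theta$ is at least one on the parabolic boundary of $Q_1(1)$. By L\'evy's arcsine law,
\[
B(1,0)=\frac1{\sqrt\Lambda}+\frac1{\cosh\sqrt\Lambda}+\int_0^1\frac{e^{-\Lambda s}}{\pi\sqrt{s(1-s)}}\,ds\le\frac{C_0}{\sqrt\Lambda}.
\]
Since $|\Phi-y_+|\le\Lambda^{-1/2}$, the subsolution $z-g\Phi$ is at most $E+|g|\Lambda^{-1/2}$. The comparison principle gives $z-g\Phi\le(E+|g|\Lambda^{-1/2})B$. We conclude by evaluating at $(1,0)$. \qed

\subsection{Proof of Lemma \ref{lem:taylor}}
Let $e_n(\xi,y):=e^{\pi^2n^2\xi}\sin(n\pi y)$, and let $T_n$ be its Taylor polynomial of degree $2j-1$ at $(0,0)$. Each homogeneous part of $e_n$ is caloric in $(\tau,y)$, is odd in $y$, and has odd degree. The part of degree $2i+1$ is bounded by $C_i(n\rho)^{2i+1}$. Distinguishing the cases $n\rho\le1$ and $n\rho>1$, we also have
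\[
|e_n-T_n|\le C(n\rho)^{2j+1}e^{\pi^2n^2\xi}.
\]
Define $T(s):=\sum_n2\pi n\,e^{-\pi^2n^2s}\,T_n$, and note that $K(s-\xi,y)=\sum_n2\pi n\,e^{-\pi^2n^2s}e_n$. Using $\sum_nn^le^{-\pi^2n^2s}\le C_ls^{-(l+1)/2}$, we obtain
\begin{align}
|K(s-\xi,y)-T(s)|&\le C\rho^{2j+1}s^{-j-3/2}&&\text{for }s\ge2\rho^2,\label{far}\\
|T(s)|&\le C\sum_{i<j}\rho^{2i+1}s^{-i-3/2}\le C\rho^{2j-1}s^{-j-1/2}&&\text{for }s\le2\rho^2.\label{near}
\end{align}
We set
\begin{align*}
P_j&:=\Bigl(1-\frac a2\Bigr)y+\sum_nw_ne^{-\pi^2n^2\tau^*}T_n+\int_0^{\tau^*}T(s)\mu(s)\,ds\\
&\phantom{:}=\Bigl(1-\frac a2\Bigr)y+\sum_ne^{-\pi^2n^2\tau^*}c_nT_n .
\end{align*}
The assumption on $\mu$ makes all coefficients absolutely convergent. The second expression gives the last assertion of the lemma.

It remains to subtract $P_j$ from \eqref{rep}, whose last term is $\int_\xi^{\tau^*}K(s-\xi,y)\mu(s)\,ds$. The series with coefficients $w_n$ contributes $O(\rho^{2j+1})$, because $\xi\le\tau^*/2$. The range $s\ge2\rho^2$ contributes the second term of \eqref{taylor}, by \eqref{far}. In the range $s\le2\rho^2$, the integral of $T\mu$ gives the third term by \eqref{near}. The integral of $K\mu$ gives the fourth, since $K\ge0$ and $\int_0^\infty K\,ds\le1$. \qed
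\end{appendices}

\begin{thebibliography}{99}
\bibitem{BJ} M. Ben Alaya and B. Jourdain. Probabilistic approximation of a nonlinear parabolic equation occurring in rheology. \emph{J. Appl. Probab.} 44, 2007.
\bibitem{BHLL} D. Benoit, L. He, C. Le Bris and T. Leli\`evre. Mathematical analysis of a one-dimensional model for an aging fluid. \emph{Math. Models Methods Appl. Sci.} 23, 2013.
\bibitem{CPS} L. Caffarelli, A. Petrosyan and H. Shahgholian. Regularity of a free boundary in parabolic potential theory. \emph{J. Amer. Math. Soc.} 17, 2004.
\bibitem{CCG} E. Canc\`es, I. Catto and Y. Gati. Mathematical analysis of a nonlinear parabolic equation arising in the modelling of non-Newtonian flows. \emph{SIAM J. Math. Anal.} 37, 2005.
\bibitem{CCGL} E. Canc\`es, I. Catto, Y. Gati and C. Le Bris. Well-posedness of a multiscale model for concentrated suspensions. \emph{Multiscale Model. Simul.} 4, 2005.
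\bibitem{CDRZ} J. A. Carrillo, X. Dou, P. Roux and Z. Zhou. Classical solutions of a mean field system for pulse-coupled oscillators: long time asymptotics versus blowup. Preprint, 2024.
\bibitem{DPSZ} X. Dou, B. Perthame, D. Salort and Z. Zhou. Noisy integrate-and-fire equation: continuation after blow-up. arXiv:2409.14749, 2024.
\bibitem{DZ} X. Dou and Z. Zhou. Dilating blow-up time: A generalized solution of the NNLIF neuron model and its global well-posedness. arXiv:2206.06972, 2022.
\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra. Generic regularity of free boundaries for the obstacle problem. \emph{Publ. Math. IH\'ES} 132, 2020.
\bibitem{HL} P. H\'ebraud and F. Lequeux. Mode-coupling theory for the pasty rheology of soft glassy materials. \emph{Phys. Rev. Lett.} 81, 1998.
\bibitem{JL} W. J\"ager and S. Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. \emph{Trans. Amer. Math. Soc.} 329, 1992.
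\bibitem{Lieb} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{review} A. Nicolas, E. E. Ferrero, K. Martens and J.-L. Barrat. Deformation and flow of amorphous solids: Insights from elastoplastic models. \emph{Rev. Mod. Phys.} 90, 2018.
\bibitem{OR} J. Olivier and M. Renardy. Glass transition seen through asymptotic expansions. \emph{SIAM J. Appl. Math.} 71, 2011.
\bibitem{PFS} J. T. Parley, S. M. Fielding and P. Sollich. Aging in a mean field elastoplastic model of amorphous solids. \emph{Phys. Fluids} 32, 2020.
\bibitem{SOB} P. Sollich, J. Olivier and D. Bresch. Aging and linear response in the H\'ebraud--Lequeux model for amorphous rheology. \emph{J. Phys. A} 50, 2017.
\bibitem{TW} T. Taillefumier and P. Whitman. Characterization of blowups via time change in a mean-field neural network. Preprint, 2022.
\end{thebibliography}

\end{document}
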